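\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Rep}{{\mathscr C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ech}{\operatorname{ECH}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\pagestyle{plain}

\title{Equidistribution of the Reeb currents representing ECH classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irie asked whether, for a generic contact form on a closed three-manifold, the Reeb currents whose actions are the ECH spectral invariants become equidistributed. We prove this for almost every Anosov contact form, with a logarithmic rate, after removing a set of degrees of density zero. For a $C^\infty$-generic Anosov form we prove it along a set of degrees of upper density one. In both cases most of the individual orbits in these currents equidistribute. On an arbitrary closed connected contact three-manifold we prove an averaged version, which shows that the equidistributed currents in Irie's theorem can be taken to be averages of the representing currents. The question in its full form is not settled here.
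\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Throughout, $Y$ is a closed connected three-manifold with a cooriented contact structure $\xi$, and $\Lambda$ is the space of smooth contact forms defining $\xi$, with the $C^\infty$-topology. For $\lambda\in\Lambda$ we write $R_\lambda$ for the Reeb vector field and $\ph^t_\lambda$ for its flow, and we put
\[
\vol(\lambda):=\int_Y\lambda\wedge d\lambda,\qquad
\mu_\lambda:=\frac{\lambda\wedge d\lambda}{\vol(\lambda)}.
\]
We call $\lambda$ \emph{Anosov} if its flow is Anosov, and \emph{ergodic} if its flow is ergodic for $\mu_\lambda$. Anosov forms are ergodic, and they form an open subset of $\Lambda$.

\textbf{Representing currents.}
An embedded periodic orbit $\gamma$ has a period $T_\gamma$ and carries a unique invariant probability measure $\mu_\gamma$. An \emph{integral Reeb current} is a nonempty finite sum $C=\sum_i m_i\gamma_i$ of embedded periodic orbits with $m_i\in\Z_{>0}$. Its action is $C(\lambda)=\sum_i m_iT_{\gamma_i}$, and we associate to it the probability measure
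\[
\mu_C:=\sum_i\frac{m_iT_{\gamma_i}}{C(\lambda)}\,\mu_{\gamma_i}.
\]

Fix $\Gamma\in H_1(Y;\Z)$ with $c_1(\xi)+2\mathrm{PD}(\Gamma)$ torsion. Fix also nonzero homogeneous classes $\sigma_k\in\ech(Y,\xi,\Gamma)$, $k\ge1$, whose degrees increase in steps of two. Let $c_k(\lambda)$ be the spectral invariant of $\sigma_k$ (see Section 2), and set
\[
\Rep_k(\lambda):=\{\text{integral Reeb currents $C$ of $\lambda$}\mid C(\lambda)=c_k(\lambda)\}.
\]
Following \cite{Ir2}, the elements of $\Rep_k(\lambda)$ are said to \emph{represent} $\sigma_k$. For generic $\lambda$ there is exactly one of them, but we shall not need this.

\textbf{Discrepancy.}
Choose smooth functions $f_1,f_2,\dots$ on $Y$ with $\|f_j\|_{C^4}\le1$ whose span is dense in $C^0(Y)$. The weak topology on probability measures is induced by the distance $d$ given by
\[
d(\mu,\nu)^2:=\sum_{j\ge1}2^{-j}\,|\mu(f_j)-\nu(f_j)|^2\le4.
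\]
For $C=\sum_i m_i\gamma_i$ we set
\[
D(C):=\sum_i\frac{m_iT_{\gamma_i}}{C(\lambda)}\,d(\mu_{\gamma_i},\mu_\lambda)^2,
\qquad
D_k(\lambda):=\sup_{C\in\Rep_k(\lambda)}D(C).
\]
By convexity, $d(\mu_C,\mu_\lambda)^2\le D(C)$. If $D(C)$ is small, then $C$ is nearly equidistributed, and moreover most of its action comes from orbits each of which is nearly equidistributed.

\textbf{Generic and almost every contact form.}
A property is \emph{generic} if it holds on a residual subset of $\Lambda$. We also use a measure-theoretic notion. Let $\psi_1,\psi_2,\dots$ be an orthonormal basis of real Laplace eigenfunctions for an auxiliary metric on $Y$, ordered by eigenvalue. In particular $\psi_1$ is constant. Let $\Omega:=[-1,1]^{\Z_{>0}}$, with the product $\Prob$ of the uniform probability measures. Given $\lambda^0\in\Lambda$ and $\ep>0$, define for $\tau\in\Omega$
\begin{equation}\label{family}
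a_i:=\ep\,e^{-(\log i)^{4/3}},\qquad
h_\tau:=\sum_{i\ge1}\tau_ia_i\psi_i,\qquad
\lambda_\tau:=e^{h_\tau}\lambda^0 .
\end{equation}
Each $C^r$-norm of $\psi_i$ grows at most polynomially in $i$, while $a_i$ decays faster than any power of $i$. Thus $\tau\mapsto\lambda_\tau$ is a continuous map from the compact space $\Omega$ to $\Lambda$.

We say that a property holds for \emph{almost every} $\lambda$ if, for all $\lambda^0$ and $\ep$, it holds for $\lambda_\tau$ with probability one. Letting $\ep\to0$ shows that such a property holds on a dense subset of $\Lambda$.

\subsection{Main results}

Irie \cite[Theorem 1.1]{Ir2} proved that, for generic $\lambda$, the measure $\mu_\lambda$ is a limit of convex combinations of periodic orbits. His proof does not identify these orbits, and he proposed canonical candidates.

\begin{que}[{\cite[Question 1.7]{Ir2}}]\label{question}
Is it true for generic $\lambda$ that any $C_k\in\Rep_k(\lambda)$ satisfy $C_k/\sqrt{2k}\to d\lambda/\sqrt{\vol(\lambda)}$ as currents?
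\end{que}

By the ECH volume theorem and \cite[Remark 1.2]{Ir2}, this convergence is equivalent to $\mu_{C_k}\to\mu_\lambda$. It therefore follows from $D_k(\lambda)\to0$. Our first result gives it for Anosov forms, outside a sparse set of degrees.

\begin{thm}\label{anosov}
The following holds for almost every $\lambda\in\Lambda$. If $\lambda$ is Anosov, then for every positive integer $N$,
\[
\#\bigl\{\,2\le k\le K\bigm| D_k(\lambda)>(\log k)^{-1/2}\bigr\}
=O\Bigl(\frac{K}{(\log K)^N}\Bigr)\qquad(K\to\infty).
\]
In particular, the convergence in Question \ref{question} holds along a set of $k$ of density one.
\end{thm}

The second result makes no assumption on the dynamics.

\begin{thm}\label{average}
The following holds for generic $\lambda\in\Lambda$, and also for almost every $\lambda\in\Lambda$. For any $C_k\in\Rep_k(\lambda)$ and any $F\in C^0(Y)$,
\[
\liminf_{K\to\infty}\frac1K\sum_{k\le K}\mu_{C_k}(F)
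\ \le\ \mu_\lambda(F)\ \le\
\limsup_{K\to\infty}\frac1K\sum_{k\le K}\mu_{C_k}(F).
\]
\end{thm}

Thus, for generic $\lambda$, if the currents $C_k/\sqrt{2k}$ converge at all, then they have the predicted limit. We also obtain the following refinement of \cite[Theorem 1.1]{Ir2}.

\begin{cor}\label{cesaro}
Let $\lambda$ and $C_k$ be as in Theorem \ref{average}. Then there are $k_1<k_2<\cdots$ such that, as currents,
\[
\lim_{J\to\infty}\frac1J\sum_{j\le J}\frac{C_{k_j}}{\sqrt{2k_j}}
=\frac{d\lambda}{\sqrt{\vol(\lambda)}}.
\]
\end{cor}

\begin{proof}
The distance $d$ comes from the inner product $\langle\nu,\nu'\rangle:=\sum_l2^{-l}\nu(f_l)\nu'(f_l)$ on signed measures. Suppose that $k_1,\dots,k_J$ have been chosen, and put $S_J:=\sum_{j\le J}(\mu_{C_{k_j}}-\mu_\lambda)$. Apply Theorem \ref{average} to $F=\sum_l2^{-l}S_J(f_l)f_l$. It provides an arbitrarily large $k_{J+1}$ with $\langle S_J,\mu_{C_{k_{J+1}}}-\mu_\lambda\rangle\le1$. Then $\|S_{J+1}\|^2\le\|S_J\|^2+6$, so $\|S_J/J\|^2\le6/J$ for all $J$. The claim follows because $c_k(\lambda)/\sqrt{2k}\to\sqrt{\vol(\lambda)}$.
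\end{proof}

To pass from averages to individual currents, we use time averages. For $y\in Y$ and $T>0$, set
\[
\mu_{y,T}:=\frac1T\int_0^T\delta_{\ph^t_\lambda(y)}\,dt,\qquad
F_{\lambda,T}(y):=d(\mu_{y,T},\mu_\lambda)^2 .
\]
By the ergodic theorem the limit $V(\lambda):=\lim_{T\to\infty}\mu_\lambda(F_{\lambda,T})$ exists. It is the mean square distance from $\mu_\lambda$ to its ergodic components, so it vanishes exactly when $\lambda$ is ergodic. Every periodic orbit satisfies $\mu_\gamma=\int\mu_{y,T}\,d\mu_\gamma(y)$. Hence the convexity of $d(\cdot,\mu_\lambda)^2$ gives
\begin{equation}\label{jensen}
D(C)\le\mu_C(F_{\lambda,T})
\end{equation}
for every integral Reeb current $C$ and every $T>0$.

\begin{cor}\label{variance}
For generic $\lambda\in\Lambda$,
\[
\liminf_{K\to\infty}\frac1K\sum_{k\le K}D_k(\lambda)\le V(\lambda).
\]
In particular, for a generic Anosov form, the convergence in Question \ref{question} holds along a set of $k$ of upper density one.
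\end{cor}

\begin{proof}
Choose $C_k\in\Rep_k(\lambda)$ with $D(C_k)\ge D_k(\lambda)-1/k$. By \eqref{jensen} and Theorem \ref{average}, the lower limit is at most $\mu_\lambda(F_{\lambda,T})$ for every $T$. Now let $T\to\infty$.

If $V(\lambda)=0$, choose $K_j>jK_{j-1}$ with $\sum_{k\le K_j}D_k(\lambda)\le K_j/j^2$. Let $S$ be the union over $j$ of the sets $\{K_{j-1}<k\le K_j\mid D_k(\lambda)\le1/j\}$. Then $D_k(\lambda)\to0$ along $S$, and $S$ contains at least $(1-2/j)K_j$ of the first $K_j$ integers.
\end{proof}

\subsection{Earlier work, and what remains open}

Question \ref{question} is described as a conjecture in \cite[Section 5.3]{Hu2}, where it underlies a heuristic for the second term of the ECH Weyl law. The only earlier affirmative result we know is \cite[Proposition 6.4]{Ir2}. It concerns strictly convex or concave toric domains, and it relies on combinatorial formulas for $c_k$.

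Irie's theorem has been extended to area-preserving maps \cite{Pr}, to closed geodesics on surfaces \cite{LS,LL}, and to stable hypersurfaces \cite{CEP}. These results produce some equidistributed sequence of orbits, without identifying it with the representing currents. Derivatives of $c_k$ at Zoll forms are studied in \cite{DM}.

Theorem \ref{anosov} does not follow from counting orbits. A typical long periodic orbit of an Anosov Reeb flow is close to the measure of maximal entropy \cite{Bo}. That measure differs from $\mu_\lambda$ unless the flow is algebraic \cite{Fo}. So in general the orbits selected by ECH are atypical.

Our results fall short of a full answer to Question \ref{question} in two ways. For Anosov forms we cannot remove the exceptional degrees. For non-ergodic forms we obtain only Theorem \ref{average} and its corollaries, and we do not show that any subsequence of $(\mu_{C_k})$ converges to $\mu_\lambda$.

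Several ideas in the proofs come from elsewhere. Differentiating a Weyl law in order to obtain equidistribution is due to Marques--Neves--Song \cite{MNS}, and to Irie \cite{Ir2} in the present setting. The inequality \eqref{jensen} is modelled on the proof of the quantum ergodicity theorem \cite{Sh,Ze1,CdV}, of which Theorem \ref{anosov} is an analogue. Letting $T$ grow with $k$ to get a rate follows \cite{Ze2}. Integrating a variational formula over a parameter, in order to study almost every member of a family, is an idea used by Hassell \cite{Ha} for eigenfunctions.

\subsection{Structure of this paper}

Section 2 lists the results that we quote. Section 3 states three lemmas and derives from them the main estimate, Proposition \ref{key}, and then both theorems. Lemma \ref{nondeg} is proved in Section 4. Lemmas \ref{usc} and \ref{derivative} are proved in Section 5.

\section{Preliminaries from ECH and hyperbolic dynamics}

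The spectral invariants $c_k(\lambda)\ge0$ were defined in \cite{Hu1}. We use the following three properties; see \cite[Section 2]{Ir2} for the first two.

\textbf{Spectrality.} If $c_k(\lambda)>0$, then $\Rep_k(\lambda)\neq\emptyset$.

\textbf{Scaling and monotonicity.} We have $c_k(a\lambda)=a\,c_k(\lambda)$ for constants $a>0$, and $c_k(e^f\lambda)\ge c_k(\lambda)$ for functions $f\ge0$.

\textbf{Volume theorem with remainder} (\cite{CGHR,CGS}). For each $\lambda\in\Lambda$,
\[
c_k(\lambda)=\sqrt{2k\vol(\lambda)}+O(k^{2/5}).
\]
We do not assume that the implied constant is uniform in $\lambda$.

It follows that the condition $c_k(\lambda)>0$ does not depend on $\lambda$, and that it holds for all large $k$. Dropping finitely many classes and reindexing, we assume throughout that it holds for all $k$. Put
\[
e_k(\lambda):=\log c_k(\lambda)-\tfrac12\log\bigl(2k\vol(\lambda)\bigr).
\]
Since $\vol(e^f\lambda)=\int_Ye^{2f}\lambda\wedge d\lambda$, the properties above give
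\begin{equation}\label{error}
|e_k(e^f\lambda)-e_k(\lambda)|\le2\|f\|_{C^0},
\qquad
\sup_{k\ge1}k^{1/10}|e_k(\lambda)|<\infty .
\end{equation}
In particular $e_k\to0$ uniformly on compact subsets of $\Lambda$.

\textbf{Moments of time averages.} Let $\lambda$ be Anosov. Its flow is transitive, and $\mu_\lambda$ is the equilibrium state of a H\"older potential. By \cite{MT}, for every H\"older function $f$ and every $q\ge1$,
\[
\sup_{T\ge1}\ T^{-1/2}\,\Bigl\|\int_0^T\bigl(f\circ\ph_\lambda^t-\mu_\lambda(f)\bigr)\,dt\Bigr\|_{L^q(\mu_\lambda)}<\infty .
\]
By the Banach--Steinhaus theorem, the bound is uniform over the unit ball of $C^4(Y)$. For a positive integer $p$, Jensen's inequality gives
\[
F_{\lambda,T}(y)^p\le\sum_j2^{-j}\,|\mu_{y,T}(f_j)-\mu_\lambda(f_j)|^{2p}.
\]
Taking $q=2p$, we obtain
\begin{equation}\label{moment}
\sup_{T\ge1}\ T^p\,\mu_\lambda(F_{\lambda,T}^{\,p})<\infty .
\end{equation}
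This is the only consequence of hyperbolicity used for Theorem \ref{anosov}.

\section{Proof of Theorems \ref{anosov} and \ref{average} modulo lemmas}

In this section we fix a family \eqref{family} and abbreviate $\mu_\tau:=\mu_{\lambda_\tau}$.

\subsection{Statements of lemmas}

For $F\in C^0(Y)$, set
\[
M_k(\lambda,F):=\sup_{C\in\Rep_k(\lambda)}\mu_C(F).
\]
This is monotone and $1$-Lipschitz in $F$, and it commutes with adding constants to $F$.

\begin{lem}\label{usc}
The functions $M_k(\,\cdot\,,F)$ and $D_k$ are upper semicontinuous on $\Lambda$.
\end{lem}

A contact form is \emph{nondegenerate} if no embedded periodic orbit has a root of unity as an eigenvalue of its linearized return map.

\begin{lem}\label{nondeg}
The form $\lambda_\tau$ is nondegenerate for $\Prob$-almost every $\tau$.
\end{lem}

We regard $v\in\R^n$ as a direction in $\Omega$ involving only the first $n$ coordinates. Put $G_v:=\sum_{i\le n}v_ia_i\psi_i$, so that $\lambda_{\tau+tv}=e^{tG_v}\lambda_\tau$. The next lemma is a variant of \cite[Lemma 3.4]{Ir2} which applies to all representing currents at once.

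\begin{lem}\label{derivative}
Fix $k$ and $v$. For $\Prob$-almost every $\tau$,
\[
\frac{d}{dt}\Big|_{t=0}\log c_k(\lambda_{\tau+tv})=M_k(\lambda_\tau,G_v).
\]
\end{lem}

\subsection{The main estimate}

Divide $[-1,1]$ into $n$ closed intervals of length $2/n$. An \emph{$n$-box} is a subset of $\Omega$ obtained by confining each of $\tau_1,\dots,\tau_n$ to one of these intervals. The $n$-boxes partition $\Omega$ up to null sets.

In the following proposition the error in the volume theorem has to be small only on an arbitrary closed set $E$. This is possible because the test function is nonnegative, and it is why we need no uniformity in \eqref{error} or \eqref{moment}.

\begin{prop}\label{key}
Let $Q$ be an $n$-box, and let $E\subset Q$ be closed. Suppose that $|e_k(\lambda_\tau)|\le\eta$ for all $\tau\in E$. If $v\in\R^n$ satisfies $G_v\ge0$, then
\[
\int_EM_k(\lambda_\tau,G_v)\,d\Prob
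\ \le\ \int_Q\mu_\tau(G_v)\,d\Prob+n\,\eta\,\Prob(Q)\sum_{i\le n}|v_i| .
\]
\end{prop}

\begin{proof}
We may assume $v\ne0$. Consider a line $t\mapsto\tau+tv$ meeting $Q$. Let $I$ be the interval of times at which it lies in $Q$, and let $I_E\subset I$ be the compact set of times at which it lies in $E$. Put
\[
u(t):=\log c_k(\lambda_{\tau+tv}),\qquad
w(t):=\tfrac12\log\bigl(2k\vol(\lambda_{\tau+tv})\bigr).
\]
Both functions are Lipschitz. They are nondecreasing because $G_v\ge0$, and $w'(t)=\mu_{\tau+tv}(G_v)$. If $I_E\neq\emptyset$, let $t_0$ and $t_1$ be its least and greatest elements. At both of them $|u-w|\le\eta$. Therefore
\begin{equation}\label{line}
\int_{I_E}u'\,dt\le u(t_1)-u(t_0)\le w(t_1)-w(t_0)+2\eta\le\int_Iw'\,dt+2\eta .
\end{equation}
The inequality between the outer terms also holds when $I_E=\emptyset$.

Now fix the coordinates $\tau_i$ with $i>n$. Then $Q$ becomes a cube in $\R^n$ of side $\delta=2/n$. Write Lebesgue measure on $\R^n$ as the product of $dt$ and a measure on the set of lines parallel to $v$. The lines meeting the cube have total measure $\delta^{n-1}\sum_i|v_i|$, since this is the flux of $v$ through the faces where it enters. So when \eqref{line} is integrated over these lines, the term $2\eta$ contributes $n\eta\sum_i|v_i|$ times the volume of the cube. Integrating over the remaining coordinates and using Lemma \ref{derivative} gives the proposition.
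\end{proof}

\subsection{Proof of Theorem \ref{average}}

Call an $n$-box \emph{dyadic} if $n$ is a power of $2$. We claim that
\begin{equation}\label{weak}
\limsup_{k\to\infty}\int_QM_k(\lambda_\tau,F)\,d\Prob\le\int_Q\mu_\tau(F)\,d\Prob
\end{equation}
for every dyadic box $Q$ and every $F\in C^0(Y)$.

The span of the $\psi_i$ is dense in $C^0(Y)$ and contains the constants. So it suffices to treat $F=G_v\ge0$ with $v\in\R^n$. After padding $v$ with zeros and subdividing $Q$, we may assume that $Q$ is an $n$-box. Then \eqref{weak} follows from Proposition \ref{key} with $E=Q$, because $e_k(\lambda_\tau)\to0$ uniformly on $\Omega$.

The functions $M_k(\cdot,F)$ are uniformly bounded. By \eqref{weak} and Fatou's lemma,
\[
\int_Q\Bigl(\liminf_{K\to\infty}\frac1K\sum_{k\le K}M_k(\lambda_\tau,F)-\mu_\tau(F)\Bigr)d\Prob\le0 .
\]
Up to null sets, the partitions into dyadic boxes are nested and generate the Borel sets of $\Omega$. By martingale convergence, the integrand is nonpositive almost everywhere.

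Let $\Lambda^*$ be the set of $\lambda\in\Lambda$ such that
\begin{equation}\label{star}
\liminf_{K\to\infty}\frac1K\sum_{k\le K}M_k(\lambda,F)\le\mu_\lambda(F)
\qquad\text{for all }F\in C^0(Y).
\end{equation}
It is enough to check \eqref{star} on a countable dense set $\mathscr F\subset C^0(Y)$. Hence almost every $\lambda$ belongs to $\Lambda^*$, and in particular $\Lambda^*$ is dense. Moreover
\[
\Lambda^*=\bigcap_{F\in\mathscr F}\ \bigcap_{m\ge1}\ \bigcup_{K\ge m}
\Bigl\{\lambda\Bigm|\frac1K\sum_{k\le K}M_k(\lambda,F)<\mu_\lambda(F)+\frac1m\Bigr\},
\]
and the sets in braces are open by Lemma \ref{usc}. So $\Lambda^*$ is residual. For $\lambda\in\Lambda^*$, the two inequalities in the theorem follow from \eqref{star} applied to $F$ and to $-F$.
\qed

\subsection{Proof of Theorem \ref{anosov}}

We apply Proposition \ref{key} to test functions which depend on $k$ and on the box.

\textbf{Step 1. Reduction to a closed set of parameters.}
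Fix $N$, and put $p:=6(N+2)$. For a positive integer $A$, let $E_A$ be the set of $\tau\in\Omega$ such that
\[
|e_k(\lambda_\tau)|\le Ak^{-1/10}\quad(\forall k\ge1),\qquad
\mu_\tau(F_{\lambda_\tau,T}^{\,p})\le AT^{-p}\quad(\forall T\ge1).
\]
This set is closed. By \eqref{error} and \eqref{moment}, every $\tau$ with $\lambda_\tau$ Anosov lies in some $E_A$. So it suffices to prove the counting estimate, for our fixed $N$, at almost every point of a fixed $E_A$.

Below, $c$ denotes positive constants which may depend on $p$, $A$ and the family \eqref{family}, but not on $k$, $\tau$ or the box.

\textbf{Step 2. The test functions.}
Let $k$ be large, and set
\[
T:=(\log k)^{2/3},\qquad H_\tau:=F_{\lambda_\tau,T}^{\,p}.
\]
Then $0\le H_\tau\le4^p$. By \eqref{jensen} and Jensen's inequality,
\begin{equation}\label{DH}
D_k(\lambda_\tau)^p\le M_k(\lambda_\tau,H_\tau).
\end{equation}

The vector fields $R_{\lambda_\tau}$ are bounded in every $C^r$-norm. Both $\|R_{\lambda_\tau}-R_{\lambda_{\tau'}}\|_{C^0}$ and the total variation of $\mu_\tau-\mu_{\tau'}$ are at most $c\|h_\tau-h_{\tau'}\|_{C^1}$. By Gronwall's inequality and the bound $\|f_j\|_{C^4}\le1$, there is $b\ge1$, independent of $k$, such that
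\begin{equation}\label{gronwall}
\|H_\tau\|_{C^4}\le e^{bT},\qquad
\|H_\tau-H_{\tau'}\|_{C^0}\le e^{bT}\|h_\tau-h_{\tau'}\|_{C^1}.
\end{equation}

Put $n:=\lceil e^{3bT}\rceil$. If $\tau$ and $\tau'$ lie in the same $n$-box, then
\[
\|h_\tau-h_{\tau'}\|_{C^1}
\le\frac2n\sum_{i\le n}a_i\|\psi_i\|_{C^1}+2\sum_{i>n}a_i\|\psi_i\|_{C^1}
\le\frac cn .
\]
Let $\Pi_n$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_n$. The eigenvalue of $\psi_{n+1}$ is comparable to $n^{2/3}$, and the Sobolev space $W^{2,2}(Y)$ embeds in $C^0(Y)$. Hence every $H\in C^4(Y)$ satisfies
\[
\|H-\Pi_nH\|_{C^0}\le c\|H-\Pi_nH\|_{W^{2,2}}\le c\,n^{-2/3}\|H\|_{C^4}.
\]
Combining these bounds with \eqref{gronwall}, we find for large $k$ that
\begin{equation}\label{approx}
\|H_\tau-H_{\tau'}\|_{C^0}\le T^{-p},\qquad
\|H_\tau-\Pi_nH_\tau\|_{C^0}\le T^{-p}
\end{equation}
whenever $\tau$ and $\tau'$ lie in the same $n$-box.

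\textbf{Step 3. The estimate on one box.}
Let $Q$ be an $n$-box which meets $E_A$. Pick $\tau^*\in Q\cap E_A$ and define
\[
G:=\Pi_nH_{\tau^*}+2T^{-p}.
\]
By \eqref{approx},
\begin{equation}\label{sandwich}
0\le H_\tau\le G\le H_{\tau^*}+3T^{-p}\qquad(\forall\tau\in Q).
\end{equation}
The measures $\mu_\tau$, $\tau\in\Omega$, are uniformly equivalent to one another. Since $\tau^*\in E_A$, it follows that $\mu_\tau(G)\le cT^{-p}$ for all $\tau\in Q$.

Since $\psi_1$ is constant, $G=G_v$ for some $v\in\R^n$. The function $G$ is bounded independently of $k$, and $a_i$ is decreasing, so $|v_i|\le c/a_n$. Thus
\[
n\sum_{i\le n}|v_i|\le c\,n^2e^{(\log n)^{4/3}}\le e^{cT^{4/3}}=e^{c(\log k)^{8/9}} .
\]
With $\eta:=Ak^{-1/10}$, we therefore have $n\eta\sum_i|v_i|\le T^{-p}$ for large $k$. Now \eqref{DH}, \eqref{sandwich} and Proposition \ref{key} give
\[
\int_{Q\cap E_A}D_k(\lambda_\tau)^p\,d\Prob
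\le\int_{Q\cap E_A}M_k(\lambda_\tau,G)\,d\Prob
\le c\,T^{-p}\,\Prob(Q).
\]

\textbf{Step 4. Summation.}
Summing over the boxes, we obtain for all large $k$
\[
\int_{E_A}D_k(\lambda_\tau)^p\,d\Prob\le c\,(\log k)^{-2p/3}.
\]
Let $B(\tau):=\{k\ge2\mid D_k(\lambda_\tau)>(\log k)^{-1/2}\}$. By Markov's inequality,
\[
\Prob\{\tau\in E_A\mid k\in B(\tau)\}\le c\,(\log k)^{-p/6}=c\,(\log k)^{-N-2}.
\]
Since $\sum_{k\ge2}k^{-1}(\log k)^{-2}$ converges, almost every $\tau\in E_A$ satisfies
\[
\sum_{k\in B(\tau)}\frac{(\log k)^N}{k}<\infty .
\]
The sequence $(\log k)^N/k$ is eventually decreasing. So for such $\tau$ the quantity $\#(B(\tau)\cap[2,K])\cdot(\log K)^N/K$ is bounded in $K$, as required.
\qed

\section{Proof of Lemma \ref{nondeg}}

This is the usual transversality argument, applied to finitely many coordinates at a time.

\textbf{Step 1. Localization.}
Let $X\subset\Omega\times Y\times\R_{>0}$ be the set of triples $(\tau,y,T)$ such that $y$ is periodic for $R_{\lambda_\tau}$ with least period $T$. Call a triple \emph{resonant} if the linearized return map has a root of unity as an eigenvalue. The space $X$ is second countable. So it suffices to find, for each $(\tau^0,y^0,T^0)\in X$, a neighborhood in which the resonant triples project into a null subset of $\Omega$.

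Let $\gamma$ be the orbit of $y^0$, and take a small transversal disc through $y^0$ with coordinates $x\in\R^2$. For $\tau$ near $\tau^0$, let $P_\tau$ be the return map to this disc, defined near $y^0$, with return time near $T^0$. Set
\[
\Phi(\tau,x):=\Bigl(P_\tau(x)-x,\ \frac{DP_\tau(x)}{\sqrt{\det DP_\tau(x)}}\Bigr)\in\R^2\times\mathrm{SL}(2,\R).
\]
Let $Z\subset\mathrm{SL}(2,\R)$ be the set of matrices having a root of unity as an eigenvalue. It is a countable union of submanifolds of positive codimension. Each resonant triple near $(\tau^0,y^0,T^0)$ gives a point of $\Phi^{-1}(\{0\}\times Z)$ with the same $\tau$.

\textbf{Step 2. Submersivity.}
Replace $\lambda_{\tau^0}$ by $e^{sf}\lambda_{\tau^0}$, and differentiate the corresponding value of $\Phi$ at $y^0$ with respect to $s$ at $s=0$. This defines a continuous linear map $L$ from $C^\infty(Y)$ to a five-dimensional tangent space.

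The map $L$ is onto; compare \cite[Section 4]{Ir2}. Indeed, take $f$ vanishing on $\gamma$ and supported in a flow box which $\gamma$ crosses once. To first order in $s$, the passage through the box is composed with the Hamiltonian flow of the integral of $f$ along the flow lines. The first derivatives of this integral at $\gamma$ are arbitrary, and they produce every displacement of $P_{\tau^0}(y^0)$. When they vanish, $y^0$ is not displaced, and the second derivatives produce every tangent direction to $\mathrm{SL}(2,\R)$.

The span of the $\psi_i$ is dense in $C^\infty(Y)$. Hence $L$ is already onto on the span of $\psi_1,\dots,\psi_n$ for some $n$. By continuity, $\Phi$ is a submersion in the variables $(\tau_1,\dots,\tau_n,x)$ throughout a neighborhood of $(\tau^0,y^0)$.

\textbf{Step 3. Conclusion.}
Fix the coordinates $\tau_i$ with $i>n$. Within this neighborhood, $\Phi^{-1}(\{0\}\times Z)$ lies in a countable union of submanifolds of $\R^n\times\R^2$ of codimension at least three. Its projection to $\R^n$ is therefore a null set. Fubini's theorem finishes the proof.
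\qed

\section{Proof of Lemmas \ref{usc} and \ref{derivative}}

\begin{proof}[Proof of Lemma \ref{usc}]
Let $\lambda_j\to\lambda$ and $C_j\in\Rep_k(\lambda_j)$. The actions $c_k(\lambda_j)$ converge to $c_k(\lambda)$, and the periods of all periodic orbits of the $\lambda_j$ have a common positive lower bound. So $C_j$ has a bounded number of orbits, with bounded multiplicities and periods.

After passing to a subsequence, the number of orbits and their multiplicities are constant, and each orbit converges smoothly to a possibly multiply covered periodic orbit of $\lambda$. The limits form an integral Reeb current $C$ of action $c_k(\lambda)$. Thus $C\in\Rep_k(\lambda)$, and along the subsequence $\mu_{C_j}(F)\to\mu_C(F)$ and $D(C_j)\to D(C)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{derivative}]
Consider a line parallel to $v$. Write $\lambda_t=e^{tG_v}\lambda_0$ for the contact forms along it, and put $u(t):=\log c_k(\lambda_t)$. This function is Lipschitz, so it is differentiable almost everywhere.

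By the implicit function theorem, a nondegenerate embedded periodic orbit of $\lambda_t$ extends to a locally unique smooth family of such orbits for nearby $t$. By second countability, countably many of these local families contain all the nondegenerate embedded orbits of all the $\lambda_t$. Taking finite integral combinations, we get countably many smooth families $(C^j_t)_{t\in I_j}$ of integral Reeb currents, over open intervals $I_j$. Whenever $\lambda_t$ is nondegenerate, each of its integral Reeb currents is one of the $C^j_t$.

Put $u_j(t):=\log C^j_t(\lambda_t)$. Periodic orbits are critical points of the action, so
\[
\frac{d}{dt}\,C^j_t(\lambda_t)=C^j_t(\partial_t\lambda_t)=C^j_t(G_v\lambda_t);
\]
see \cite[Lemma 5.1]{Ir2}. That is, $u_j'(t)=\mu_{C^j_t}(G_v)$.

Suppose that $u(t)=u_j(t)$, and that $u'(t)$ exists and differs from $u_j'(t)$. Then $t$ is an isolated zero of $u-u_j$. There are only countably many such $t$ as $j$ varies. At any other $t$ for which $u'(t)$ exists and $\lambda_t$ is nondegenerate, every $C\in\Rep_k(\lambda_t)$ satisfies $\mu_C(G_v)=u'(t)$. Hence $M_k(\lambda_t,G_v)=u'(t)$ there.

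By Lemma \ref{nondeg} and Fubini's theorem, this covers almost every point of almost every line. The set of $\tau$ where the asserted identity holds is Borel by Lemma \ref{usc}. A second application of Fubini's theorem shows that it has full measure.
\end{proof}

\end{document}
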